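\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Domains with proportional Bergman and Szeg\H{o} metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Bergman and Szeg\H{o} metrics of a strongly
pseudoconvex domain are proportional. In every dimension $n\ge 2$, for
any smooth boundary measure and with no topological assumption, we prove
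that this happens only on domains biholomorphic to the ball. In
particular, the invariant of Barrett and Lee is constant only on such
domains.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a relatively compact domain in an $n$-dimensional Stein
manifold, with $C^\infty$ strongly pseudoconvex boundary $M$, and let
$\sigma$ be a smooth positive measure on $M$. We write $K$ for the
Bergman kernel of $\Omega$, in local coordinates, and $S_\sigma$ for the
reproducing kernel of the Hardy space of holomorphic functions with
boundary values in $L^2(\sigma)$. The {\it Bergman metric} and the
{\it Szeg\H{o} metric} are
\[
\omega_B=i\p\ov\p\log K(z,z),\qquad
\omega_\sigma=i\p\ov\p\log S_\sigma(z,z).
\]
On the unit ball $\BB^n$ with the rotation invariant measure, the two
kernels are constant multiples of $(1-z\cdot\ov w)^{-n-1}$ and
$(1-z\cdot\ov w)^{-n}$, so the two metrics are proportional.

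For $\Omega\subset\CC^n$ there is a distinguished measure $\sigma_F$, due
to Fefferman \cite{Fe79}. Barrett and Lee \cite{BL14} introduced the
Szeg\H{o} metric of $\sigma_F$, together with the biholomorphic invariant
\[
SK_\Omega(z)=\frac{S_{\sigma_F}(z,z)^{n+1}}{K(z,z)^n}.
\]
It is constant on the ball, and their work leads to the question whether
it can be constant on any other domain. For $n=1$ the answer is
classical: the identity $K=4\pi S^2$ holds only on simply connected
domains (see Hejhal \cite{He72}). For $n\ge2$, Barrett and Lee obtained
the boundary behavior of $SK_\Omega$ from the expansions of Graham
\cite{Gr87} and Hirachi--Komatsu--Nakazawa \cite{HKN93}. These expansions
show that $M$ is spherical if $SK_\Omega$ is constant, and this settles
the simply connected case by uniformization \cite{CJ96,NS05}. Further
studies of the Szeg\H{o} metric and of its rigidity are due to Yuan
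\cite{Yu25} and Bhatnagar--Fan \cite{BF26}.

\medskip

The difficulty lies in the domains that are not simply connected. Burns
and Shnider \cite{BS76} found that such domains can have spherical
boundary. One example is
\[
\{(z',z_n)\in\CC^n\ |\ |z'|^2+\sin\log|z_n|<0,\ \ e^{-\pi}<|z_n|<1\}.
\]
On all of them the two kernels have the same boundary singularities as on
the ball, so the expansions give no further information.

The same difficulty arises in Cheng's conjecture, which says that
$\omega_B$ is Einstein only on the ball. It was proved by Fu--Wong
\cite{FW97} and Nemirovski--Shafikov \cite{NS06} for $n=2$, by Huang--Xiao
\cite{HX21} for all $n$, and by Huang--Li \cite{HL20} for Stein manifolds.
There the uniqueness of the complete K\"ahler--Einstein metric carries
the information from the boundary to the interior. In our question
neither metric is known to satisfy a differential equation, and this
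route is not available. We answer the question by a different method.

\begin{thm}\label{mainthm}
Let $\Omega$ and $\sigma$ be as above, with $n\ge2$. Suppose that
$\omega_\sigma$ is a pointwise multiple of $\omega_B$ on a nonempty open
subset of $\Omega$. Then $\Omega$ is biholomorphic to $\BB^n$ and
$\omega_\sigma=\frac{n}{n+1}\omega_B$. Under this biholomorphism,
$\sigma$ is $|a|^{-2}$ times the rotation invariant measure, where
$a\in C^\infty(\ov{\BB^n})$ is holomorphic and has no zeros.
\end{thm}

Conversely, every measure of this form gives proportional metrics.
Taking $\sigma=\sigma_F$, we obtain the following.

\begin{cor}
Let $\Omega\subset\CC^n$, $n\ge2$, be a smoothly bounded strongly
pseudoconvex domain. Then $SK_\Omega$ is constant if and only if $\Omega$
is biholomorphic to $\BB^n$.
\end{cor}

In the proof we write $\Omega=\BB^n/\Gamma$ and continue both kernels in
the second variable beyond the sphere, where they acquire poles along
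Segre varieties. If $\Gamma$ is not trivial, we find a Segre variety
whose image in $\Omega$ meets itself. At such a point two polar
hypersurfaces cross, and the relation $K^n=S^{n+1}$ cannot hold.

The closest earlier argument is that of Ganguly and Sahi \cite{GS26}.
They used crossings of polar hypersurfaces to show that the Bergman
metric of a finite ball quotient is not Einstein. For a finite group the
kernel is an explicit rational function. Here $\Gamma$ is infinite and no
Poincar\'e series is assumed to converge, so both the continuation and
the crossing have to be constructed.

The paper has the following plan. Section 2 collects the known results
that we use. In Section 3 we deduce Theorem \ref{mainthm} from four
propositions, which are then proved in Sections 4--7, one in each section.

\section{Preliminaries}

We normalize Lebesgue measure $\mu_{n+1}$ on $\CC^n$ so that $\BB^n$ has
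measure one, and we normalize the inner product of $(n,0)$-forms
accordingly. Let $\mu_n$ be the rotation invariant probability measure on
$\p\BB^n$. The reproducing kernel of the ball for $\mu_k$, where $k=n$ or
$n+1$, is then $(1-z\cdot\ov w)^{-k}$.

Let $D=\{r>0\}\subset\CC^n$ be smoothly bounded and strongly
pseudoconvex. We take $r$ to be a Fefferman defining function, which
means that
\[
(-1)^n\det\begin{pmatrix} r& r_{\ov k}\\ r_j& r_{j\ov k}\end{pmatrix}
=1+O(r^{n+1}).
\]
Fefferman's measure is $\sigma_F=c_n\,dS/|dr|$, where $c_n$ is chosen so
that $\sigma_F=\mu_n$ on the sphere. By \cite{Fe74,BdMS76}, on the
diagonal
\begin{equation}\label{expansion}
K_D=\frac{\varphi^B}{r^{n+1}}+\psi^B\log r,\qquad
S_{D,\sigma_F}=\frac{\varphi^S}{r^{n}}+\psi^S\log r,
\end{equation}
with coefficients in $C^\infty(\ov D)$ and $\varphi^B=\varphi^S=1$ on
$\p D$. For any smooth positive measure $\sigma$, the function
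$r^nS_{D,\sigma}$ is continuous on $\ov D$ and has boundary value
$d\sigma_F/d\sigma$.

\begin{thm}\label{HKN}{\rm(\cite{Gr87,HKN93})}
If $n\ge3$, then
\[
\varphi^B=1+\frac{2q\,r^2}{3n(n-1)}+O(r^3),\qquad
\varphi^S=1+\frac{2q\,r^2}{3(n-1)(n-2)}+O(r^3),
\]
where the smooth function $q$ restricts on $\p D$ to the squared norm of
the Chern--Moser tensor. If $n=2$, then $\varphi^B=1+O(r^3)$,
$\varphi^S=1+O(r^2)$ and
\[
\psi^B=-3\eta_1+\frac{24}{5}\,q\,r+O(r^2),\qquad
\psi^S=-2\eta_1r+\frac{8}{15}\,q\,r^2+O(r^3).
\]
Here $\eta_1$ is a smooth function, the same in both formulas, and $q$
restricts on $\p D$ to the squared norm $|A^0_{2\ov4}|^2$ of Cartan's
tensor.
\end{thm}

In both cases, $q$ vanishes on an open subset of the boundary exactly
when this subset is spherical \cite{CM74}.

By a {\it boundary chart} of $\Omega$ we mean a diffeomorphism,
holomorphic in the interior, from a relatively open set
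$V\subset\ov\Omega$ onto a relatively open subset of the closure of a
strongly pseudoconvex domain in $\CC^n$. The singularities of the kernels
are local, in the following sense.

\begin{lem}\label{local}{\rm(\cite{Fe74,BdMS76}; see also \cite{HL20})}
Let $D\subset V$ be a smoothly bounded strongly pseudoconvex domain that
coincides with $\Omega$ near $p\in M$. Let $\sigma'$ be a smooth positive
measure on $\p D$ that coincides with $\sigma$ near $p$. Then $K-K_D$ and
$S_\sigma-S_{D,\sigma'}$, restricted to the diagonal, are smooth up to the
boundary near $p$.
\end{lem}

We also need the uniformization theorem of Nemirovski and Shafikov.

\begin{thm}\label{NS}{\rm(\cite{NS05})}
If $M$ is spherical, then every local CR equivalence between $M$ and
$\p\BB^n$ continues to a biholomorphism from the universal covering of
$\Omega$ onto $\BB^n$.
\end{thm}

Any two of these biholomorphisms differ by an automorphism of the ball.
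Hence a fixed one of them extends to a local diffeomorphism from the
universal covering of $\ov\Omega$ into $\ov{\BB^n}$. This extension is
injective, because it is open and is injective in the interior. We thus
have a smooth covering, holomorphic in the interior,
\begin{equation}\label{cover}
\pi:U\longrightarrow\ov\Omega,\qquad \BB^n\subset U\subset\ov{\BB^n},
\end{equation}
where $U$ is relatively open. Its deck group $\Gamma\subset Aut(\BB^n)$
acts on $U$ freely, properly and cocompactly. The set
$\Lambda=\p\BB^n\setminus U$ is compact and $\Gamma$-invariant, and it is
not the whole sphere.

Next we fix the notation for Segre varieties. On $\CC^{n+1}$ put
\[
\la Z,W\ra=Z_0\ov{W_0}-\sum_{j=1}^nZ_j\ov{W_j},
\]
and identify $z\in\CC^n$ with $[1:z]\in\PP^n$. The Segre variety of
$W\in\PP^n$ is the hyperplane $Q_W=\{Z\in\PP^n\ |\ \la Z,W\ra=0\}$. It
misses $\ov{\BB^n}$ if and only if $W\in\BB^n$. For $A\in U(n,1)$ we write
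\[
t_A(z,w)=\la A(1,z),(1,w)\ra .
\]
Functions of $(z,w)$ will be called holomorphic or meromorphic when they
are so in the variables $(z,\ov w)$. For each $\gamma\in\Gamma$ we choose
a matrix $A_\gamma\in U(n,1)$ representing it, and we define $\ell_\gamma$
by $A_\gamma(1,z)=\ell_\gamma(z)(1,\gamma z)$. Then
\begin{equation}\label{ell}
|\det\gamma'|=|\ell_\gamma|^{-n-1},\qquad
t_\gamma(z,w):=t_{A_\gamma}(z,w)=\ell_\gamma(z)(1-\gamma z\cdot\ov w).
\end{equation}

Finally, we recall some standard facts about $\Omega$ (see
\cite{FK72,BdMS76}). The elements that are smooth on $\ov\Omega$ are
dense in the Bergman space and in the Hardy space. The Hardy space embeds
continuously in $L^2(\Omega)$. For $j=0$ and $j=n$, Kohn's solution
operator $T$ is a linear map, continuous in the $C^\infty(\ov\Omega)$
topologies, from $\ov\p$-closed $(j,1)$-forms to $(j,0)$-forms, with
$\ov\p Tg=g$.

\section{Proof of Theorem \ref{mainthm}}

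In this section we state four propositions and derive the theorem from
them. The first one contains what can be read off at the boundary.

\begin{prop}\label{propsph}
Let $n\ge2$, and suppose that $\omega_\sigma=c\,\omega_B$ on $\Omega$ for
a constant $c$. Then $c=\frac n{n+1}$ and $M$ is spherical. Moreover, in
every boundary chart the function
\[
h=\log S_\sigma(z,z)-\frac n{n+1}\log K(z,z)
\]
is smooth up to $M$, and $\sigma=e^{-h}\sigma_F$.
\end{prop}

Assume now that $M$ is spherical, and use the covering (\ref{cover}). Let
$\widetilde{\cal W}$ be the connected component containing $\BB^n$ of the
open set
\[
\{W\in\PP^n\ |\ Q_W\cap\Lambda=\emptyset\},
\]
and put ${\cal W}=\widetilde{\cal W}\cap\CC^n$. The set ${\cal W}$ is
connected, since it is obtained from a connected open set by removing a
hyperplane.

\begin{prop}\label{propcross}
If $n\ge2$ and $\Gamma\ne\{1\}$, then there are $W\in\widetilde{\cal W}$,
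$z\in\BB^n$ and $\gamma\in\Gamma\setminus\{1\}$ such that both $z$ and
$\gamma z$ lie on $Q_W$.
\end{prop}

For the next statement, assume in addition that
\begin{equation}\label{measure}
\pi^*\sigma=|a|^{-2}\mu_n,
\end{equation}
where $a\in C^\infty(U)$ has no zeros and is holomorphic on $\BB^n$. We
transport the two Hilbert spaces to the ball. Let $H_{n+1}$ consist of
the functions $f$ such that $f\,dz_1\wedge\cdots\wedge dz_n$ is the
pull-back of an $L^2$ holomorphic $n$-form on $\Omega$. Let $H_n$ consist
of the functions $(u\circ\pi)/a$, with $u$ in the Hardy space of $\sigma$.
For $k=n$ or $n+1$, the elements of $H_k$ satisfy
\begin{equation}\label{auto}
m_\gamma\cdot(f\circ\gamma)=f,\qquad \gamma\in\Gamma,
\end{equation}
where $m_\gamma=\det\gamma'$ for $k=n+1$ and $m_\gamma=(a\circ\gamma)/a$
for $k=n$. The inner product $(\cdot,\cdot)$ of $H_k$ is given by
integration against $\mu_k$ over a fundamental domain.

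Recall that $\gamma^*\mu_k=|\ell_\gamma|^{-2k}\mu_k$. By (\ref{ell}) and
the invariance of $\pi^*\sigma$, the holomorphic function
$m_\gamma\ell_\gamma^k$ has modulus one on $U\cap\p\BB^n$. A nonconstant
holomorphic function has this property on no open piece of the sphere,
by the maximum principle applied to it and to its reciprocal on small
discs attached to that piece. Therefore
\begin{equation}\label{mult}
m_\gamma=\varepsilon_{\gamma,k}\,\ell_\gamma^{-k},\qquad
|\varepsilon_{\gamma,k}|=1,
\end{equation}
with constants $\varepsilon_{\gamma,k}$. We denote the reproducing kernel
of $H_k$ by ${\cal K}_k(z,w)$.

\begin{prop}\label{propcont}
For $k=n$ and $k=n+1$, the kernel ${\cal K}_k$ extends meromorphically to
$\BB^n\times{\cal W}$. For each $(z_0,w_0)\in\BB^n\times{\cal W}$ the set
$\Gamma_0=\{\gamma\in\Gamma\ |\ t_\gamma(z_0,w_0)=0\}$ is finite, and
\[
{\cal K}_k-\sum_{\gamma\in\Gamma_0}\varepsilon_{\gamma,k}\,t_\gamma^{-k}
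\]
is holomorphic near $(z_0,w_0)$.
\end{prop}

The last proposition is a local statement about such poles.

\begin{prop}\label{propalg}
Let $n\ge2$. Let $A_1,\dots,A_m\in U(n,1)$ be pairwise non-proportional,
and suppose that all the functions $t_j=t_{A_j}$ vanish at $(z_0,w_0)$.
Let $F_n$ and $F_{n+1}$ be meromorphic near this point, and suppose that
\[
F_k-\sum_{j=1}^m\varepsilon_{j,k}\,t_j^{-k},\qquad k=n,\ n+1,
\]
are holomorphic there, for some nonzero constants $\varepsilon_{j,k}$. If
$F_{n+1}^{\,n}=F_n^{\,n+1}$, then $m\le1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Write $\omega_\sigma=c\,\omega_B$ on the given open set. Then
$dc\wedge\omega_B=0$, so $c$ is locally constant because $n\ge2$. By real
analyticity, $\omega_\sigma=c\,\omega_B$ holds on $\Omega$ with a constant
$c$. By Proposition \ref{propsph}, $c=\frac n{n+1}$ and $M$ is spherical.
So we have the covering (\ref{cover}). The function
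\[
h(z)=\log S_\sigma(\pi z,\pi z)-\frac n{n+1}\log{\cal K}_{n+1}(z,z)
\]
is pluriharmonic on $\BB^n$. Hence $h=\log|a|^2$ for a holomorphic
function $a$ without zeros. The local inverses of $\pi$ are boundary
charts in which $\sigma_F=\mu_n$. By Proposition \ref{propsph}, $h$ is
smooth on $U$. It follows that $a$ is smooth and has no zeros on $U$, and
that (\ref{measure}) holds.

Since ${\cal K}_n(z,z)=S_\sigma(\pi z,\pi z)/|a(z)|^2$, we have
${\cal K}_{n+1}^{\,n}={\cal K}_n^{\,n+1}$ on the diagonal. By
polarization this holds on $\BB^n\times\BB^n$. By Proposition
\ref{propcont} and the connectedness of ${\cal W}$, we get
\begin{equation}\label{identity}
{\cal K}_{n+1}^{\,n}={\cal K}_n^{\,n+1}\qquad\text{on }\BB^n\times{\cal W}.
\end{equation}

Suppose that $\Gamma\ne\{1\}$, and take $W,z,\gamma$ as in Proposition
\ref{propcross}. The whole construction may be carried out after
composing $\pi$ with an automorphism of the ball, so we may assume that
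$0\notin Q_W$. Then $W$ is a point $w\in{\cal W}$. At $(z,w)$ the set
$\Gamma_0$ contains both $1$ and $\gamma$. Distinct elements of $\Gamma$
have non-proportional matrices. Thus (\ref{identity}) and Proposition
\ref{propcont} contradict Proposition \ref{propalg}.

Therefore $\Gamma=\{1\}$, and $\pi:U\to\ov\Omega$ is a diffeomorphism. In
particular $U$ is compact, so $U=\ov{\BB^n}$. The assertion about $\sigma$
is (\ref{measure}).
\end{proof}

\section{Proof of Proposition \ref{propsph}}

The comparison of boundary expansions in this section follows the pattern
of \cite{FW97,BL14,HX21}. We include it because we allow an arbitrary
measure.

\begin{proof}[Proof of Proposition \ref{propsph}]
Fix a boundary chart near $p\in M$. The function $\log S_\sigma-c\log K$
is pluriharmonic. By (\ref{expansion}) and Lemma \ref{local}, it equals
\[
\big(c(n+1)-n\big)\log r+O(1).
\]
Since $n\ge2$, there are small analytic discs in $\Omega$ whose
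boundaries lie in $M$ near $p$. A harmonic function on a disc cannot tend
to $+\infty$, or to $-\infty$, along the whole boundary. Hence
$c=\frac n{n+1}$.

The same expansions now show that $h$ is continuous up to $M$, with the
smooth boundary value $\log(d\sigma_F/d\sigma)$. As $h$ is harmonic, it
is smooth up to $M$.

Choose a small simply connected domain $D$ as in Lemma \ref{local}, and
write $h=\log|a|^2$ on $D$. Here $a$ is holomorphic, and it is smooth and
without zeros on $\ov D$. The measure $\sigma'=|a|^{-2}\sigma_F$ on
$\p D$ coincides with $\sigma$ near $p$, and
$S_{D,\sigma'}=|a|^2S_{D,\sigma_F}$. By Lemma \ref{local}, the functions
$K$ and $S_\sigma/|a|^2$ have the form (\ref{expansion}) near $p$, where
$\varphi^B$ is changed only by a smooth multiple of $r^{n+1}$ and
$\varphi^S$ only by a smooth multiple of $r^n$. These changes do not
affect Theorem \ref{HKN}. By the definition of $a$,
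\begin{equation}\label{logs}
n\log\big(\varphi^B+r^{n+1}\psi^B\log r\big)
=(n+1)\log\big(\varphi^S+r^{n}\psi^S\log r\big).
\end{equation}

Suppose that $n\ge3$. Dividing (\ref{logs}) by $r^2$ and letting
$r\to0$, we find
\[
\frac{2q}{3(n-1)}=\frac{2(n+1)q}{3(n-1)(n-2)}\qquad\text{on }M.
\]
Hence $q=0$ near $p$.

Suppose that $n=2$. Both $r^3\psi^B$ and $r^2\psi^S$ are $O(r^3)$. So the
difference of the two sides of (\ref{logs}) is the sum of a smooth
function and
\[
\Big(\frac{2r^3\psi^B}{\varphi^B}-\frac{3r^2\psi^S}{\varphi^S}\Big)\log r
+O(r^6\log^2r)=8q\,r^4\log r+O(r^5\log r).
\]
The Taylor expansion of a smooth function along a normal line cannot
cancel a term $r^4\log r$. Hence $q=0$ near $p$ in this case too. Since
$p$ is arbitrary, $M$ is spherical.
\end{proof}

\section{Proof of Proposition \ref{propcross}}

We place $\Lambda$ in a half-space that it touches at one of its points.
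Near this point, the compactness of $\ov\Omega$ gives two equivalent
points at very different scales. We then join them by a hyperplane that
avoids the half-space.

\begin{proof}[Proof of Proposition \ref{propcross}]
{\bf Step 1.} The set $\Lambda$ is not empty. Otherwise $U$ is compact
and $\Gamma$ is finite, so $\Gamma$ has a fixed point in $\BB^n$. This
contradicts the freeness of the action.

Identify $\BB^n$ projectively with
\[
\HH_n=\{(z',z_n)\in\CC^{n-1}\times\CC\ |\ \im z_n>|z'|^2\},
\]
sending a point of $U\cap\p\BB^n$ to $\infty$. Then $\Lambda$ is a
compact subset of $\p\HH_n\subset\CC^n$. Choose a point of $\Lambda$ at
which $\re z_1$ is maximal, and move it to $0$ by a Heisenberg
translation. We obtain
\begin{equation}\label{half}
0\in\Lambda\subset\{\re z_1\le0\}.
\end{equation}

We claim that $\Lambda\ne\{0\}$. Otherwise $\Gamma$ fixes $0$. Each of its
elements then multiplies the function
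\[
b(z)=\frac{\im z_n-|z'|^2}{|z_n|^2}
\]
by a positive constant. An element for which this constant is not $1$ is
loxodromic, and its second fixed point lies in $U$, which is impossible.
So $b$ descends to a continuous function on the compact space
$\ov\Omega$. But $b$ is unbounded, and the claim follows.

\medskip

{\bf Step 2.} Let $\delta_s(z',z_n)=(sz',s^2z_n)$ for $s>0$, and let
$o=(\frac12,0,\dots,0,\frac i2)\in\HH_n$. Distances and geodesics refer
to the invariant metric of $\HH_n$.

The points $\delta_s o$ stay at a constant distance from the geodesic
joining $\infty$ to $0$. Let $C$ be the geodesic joining a second point
of $\Lambda$ to $0$. Two geodesics with a common endpoint stay at a
bounded distance near that endpoint. So the points $\delta_so$ with
$s\le1$ lie within a bounded distance of $C$.

By cocompactness, there are numbers $s_j\to0$ with $s_{j+1}/s_j\to0$ and
elements $\gamma_j\in\Gamma$ such that $\gamma_j\delta_{s_j}o$ converges
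to a point $\xi\in U$. Suppose that $\xi$ lies on the boundary. Then
suitable points of $\gamma_jC$ also converge to $\xi$. Along a
subsequence, one of the endpoints of $\gamma_jC$ must then converge to
$\xi$. These endpoints belong to the closed set $\Lambda$, while
$\xi\notin\Lambda$. This contradiction shows that $\xi\in\HH_n$.

Put $\beta_j=\gamma_{j+1}^{-1}\gamma_j$ and $\rho_j=s_{j+1}/s_j$. The
distance from $\beta_j\delta_{s_j}o$ to $\delta_{s_{j+1}}o$ tends to zero.
Therefore
\begin{equation}\label{twopoints}
\beta_j\delta_{s_j}o=\delta_{s_j}(\delta_{\rho_j}o_j),\qquad o_j\to o .
\end{equation}
For large $j$ we have $\delta_{\rho_j}o_j\ne o$, and so $\beta_j\ne1$.

\medskip

{\bf Step 3.} For $\alpha\in\CC$ and $\tau\ge0$, let $L_{\alpha,\tau}$ be
the projective closure of the hyperplane
\[
-iz_n=(1+2\alpha)z_1-\alpha-\tau .
\]
It does not contain the point $\infty$ of $\p\HH_n$, and $o\in L_{\alpha,0}$
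for every $\alpha$. The point $\delta_{\rho_j}o_j$ has
$z_1=\rho_j(\frac12+o(1))$ and $z_n=O(\rho_j^2)$. It therefore lies on
$L_{\alpha,0}$ for a number
\[
\alpha=\alpha_j=\tfrac12\rho_j+o(\rho_j).
\]
Fix $j$ so large that $\beta_j\ne1$ and $\re\alpha>|\alpha|^2$.

If a point of $L_{\alpha,\tau}\cap\p\HH_n$ had $\re z_1\le0$, we would get
\[
|z_1|^2\le\im z_n=\re z_1+2\re(\alpha z_1)-\re\alpha-\tau
\le2|\alpha||z_1|-\re\alpha .
\]
This gives $(|z_1|-|\alpha|)^2\le|\alpha|^2-\re\alpha<0$, which is absurd.
The dilations preserve the half-space in (\ref{half}). Hence the
hyperplane $\delta_{s_j}L_{\alpha,\tau}$ misses $\Lambda$ for every
$\tau\ge0$.

Write $\delta_{s_j}L_{\alpha,\tau}=Q_{W(\tau)}$. When $\tau$ is large, the
inequality
\[
|z_1|^2\le|1+2\alpha||z_1|-\re\alpha-\tau
\]
has no solution. The hyperplane then misses the closed ball, so
$W(\tau)$ lies in the ball. Thus the whole path $W(\tau)$ lies in
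$\widetilde{\cal W}$. By (\ref{twopoints}), $Q_{W(0)}$ contains both
$z=\delta_{s_j}o$ and $\beta_jz$.
\end{proof}

\section{Proof of Proposition \ref{propcont}}

We treat $k=n$ and $k=n+1$ together. The idea is to cut off the kernel of
the ball, sum it over $\Gamma$, and correct the error by the
Cauchy--Leray formula and the operator $T$. The resulting expression
remains meaningful when $w$ leaves the ball.

\begin{proof}[Proof of Proposition \ref{propcont}]
{\bf Step 1.} Call a function or a $(0,1)$-form on $U$ {\it automorphic}
if it satisfies (\ref{auto}). Automorphic functions correspond to
functions on $\ov\Omega$ when $k=n$, and to $(n,0)$-forms when $k=n+1$.
So we may regard $T$ as a right inverse of $\ov\p$ on smooth
$\ov\p$-closed automorphic $(0,1)$-forms. For a smooth automorphic
function $u$, define $\Pi u\in H_k$ by $(f,\Pi u)=(f,u)$ for all
$f\in H_k$.

If $\phi$ is a function or a form with compact support in $U$, the sum
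\[
P\phi=\sum_{\gamma\in\Gamma}m_\gamma\,\gamma^*\phi
\]
is locally finite and automorphic. Since $\gamma^*\mu_k=|m_\gamma|^2\mu_k$,
every $\phi\in C_c^\infty(U)$ satisfies
\begin{equation}\label{unfold}
(f,P\phi)=\int f\,\ov\phi\,d\mu_k,\qquad f\in H_k .
\end{equation}

\medskip

{\bf Step 2.} For $w\in{\cal W}$ put $e_w(\zeta)=(1-\zeta\cdot\ov w)^{-k}$
and
\[
X_w=\{\zeta\in\ov{\BB^n}\ |\ w\cdot\ov\zeta=1\ \text{ or }\
w\cdot\ov\zeta=|\zeta|^2\}.
\]
Then $X_w\cap\p\BB^n=Q_w\cap\p\BB^n$. Hence $X_w$ is a compact subset of
$U$. Every neighborhood of $X_w$ in $\ov{\BB^n}$ contains $X_{w'}$ for all
$w'$ near $w$.

Let $E=\sum\ov\zeta_j\,\p/\p\ov\zeta_j$, and let $\eta$ be $\frac1n$ times
the contraction of the volume form $d\mu_{n+1}$ with $E$. This is an
$(n,n-1)$-form. On the sphere $|\zeta|=\rho$ it restricts to $\rho^{2n}$
times the invariant probability measure, and
\begin{equation}\label{deta}
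d(u\eta)=\big(u+\tfrac1nEu\big)\,d\mu_{n+1}
\end{equation}
for every smooth function $u$. On $\ov{\BB^n}\setminus X_w$ define
\[
\Theta_w=
\begin{cases}
(|\zeta|^2-w\cdot\ov\zeta)^{-n}\,\eta, & k=n,\\[2pt]
\big[(|\zeta|^2-w\cdot\ov\zeta)^{-n}-(1-w\cdot\ov\zeta)^{-n}\big]\,\eta,
& k=n+1 .
\end{cases}
\]
By (\ref{deta}) we have
\begin{equation}\label{theta}
\begin{array}{lll}
d\Theta_w=0, & \Theta_w|_{\p\BB^n}=\ov{e_w}\,d\mu_n, & \text{if }k=n,\\[3pt]
d\Theta_w=-\ov{e_w}\,d\mu_{n+1},\quad & \Theta_w|_{\p\BB^n}=0,
& \text{if }k=n+1 .
\end{array}
\end{equation}

Suppose that $\chi\in C_c^\infty(U)$ and that $d\chi$ vanishes near $X_w$.
The functional
\[
f\longmapsto-\int_{\BB^n}f\,d\chi\wedge\Theta_w
\]
is bounded on $H_k$, because it integrates $f$ against a smooth form with
compact support in $U$. Let $r_w^\chi\in H_k$ represent it. The form
$g^\chi_w=P(e_w\ov\p\chi)$ is smooth, automorphic and $\ov\p$-closed. We set
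\begin{equation}\label{Phi}
\Phi^\chi(\cdot,w)=P(\chi e_w)-Tg^\chi_w+\Pi Tg^\chi_w+r^\chi_w .
\end{equation}
This expression is linear in $\chi$, which we take to be real.

If $\chi e_w$ is smooth on $U$, then $P(\chi e_w)-Tg_w^\chi$ is holomorphic
and smooth up to the boundary, so it is fixed by $\Pi$. In that case
$\Phi^\chi(\cdot,w)=\Pi P(\chi e_w)+r_w^\chi$ belongs to $H_k$. By
(\ref{unfold}),
\begin{equation}\label{pair}
\big(f,\Phi^\chi(\cdot,w)\big)
=\int\chi f\,\ov{e_w}\,d\mu_k-\int_{\BB^n}f\,d\chi\wedge\Theta_w .
\end{equation}

\medskip

{\bf Step 3.} Suppose first that $\chi$ vanishes near $X_w$. Let
$f\in H_k$ be smooth on $U$. Stokes' theorem, applied to $\chi f\Theta_w$,
together with (\ref{theta}), shows that the right side of (\ref{pair}) is
zero. Such $f$ are dense, so $\Phi^\chi(\cdot,w)=0$.

It follows that $\Phi^\chi(\cdot,w)$ is the same for all
$\chi\in C_c^\infty(U)$ that equal $1$ near $X_w$. We denote it by
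$\Phi(\cdot,w)$.

Fix $(z_0,w_0)\in\BB^n\times{\cal W}$. One cutoff $\chi$ serves for all $w$
near $w_0$. With this $\chi$, the forms $g_w^\chi$ depend holomorphically
on $\ov w$ in the $C^\infty$ topology. The vectors $r_w^\chi$ depend
holomorphically on $\ov w$ in $H_k$, since $\Theta_w$ is holomorphic in
$w$. So the last three terms of (\ref{Phi}) are smooth in $(z,w)$ and
holomorphic in $\ov w$. Away from the poles, the sum of the first two
terms is holomorphic in $z$, and so are the last two terms.

By (\ref{ell}) and (\ref{mult}), the first term is
\[
P(\chi e_w)(z)=\sum_{\gamma\in\Gamma}
\chi(\gamma z)\,\varepsilon_{\gamma,k}\,t_\gamma(z,w)^{-k},
\]
and this sum is finite near $z_0$. If $\gamma\in\Gamma_0$, then
$\gamma z_0\in X_{w_0}$. Hence $\Gamma_0$ is finite, and $\chi(\gamma z)=1$
near $z_0$ for every $\gamma\in\Gamma_0$. We conclude that
\[
\Phi-\sum_{\gamma\in\Gamma_0}\varepsilon_{\gamma,k}\,t_\gamma^{-k}
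\]
is smooth near $(z_0,w_0)$ and holomorphic on a dense open set. It is
therefore holomorphic near $(z_0,w_0)$.

\medskip

{\bf Step 4.} It remains to show that $\Phi={\cal K}_k$ when $w\in\BB^n$.
In this case $X_w\subset\{|\zeta|\le|w|\}$. Choose $\rho$ with
$|w|<\rho<1$, and choose $\chi$ with compact support in $\BB^n$ and equal
to $1$ near $\{|\zeta|\le\rho\}$. Stokes' theorem and the Cauchy--Szeg\H{o}
formula on the ball of radius $\rho$ give
\[
-\int_{\BB^n}\frac{f\,d\chi\wedge\eta}{(|\zeta|^2-w\cdot\ov\zeta)^{n}}
=\int_{|\zeta|=\rho}\frac{f\,\eta}{(\rho^2-w\cdot\ov\zeta)^{n}}=f(w).
\]
For $k=n$, the first integral in (\ref{pair}) vanishes, so (\ref{pair})
equals $f(w)$. For $k=n+1$, Stokes' theorem and (\ref{deta}) give in
addition
\[
\int_{\BB^n}\frac{f\,d\chi\wedge\eta}{(1-w\cdot\ov\zeta)^{n}}
=-\int\chi f\,\ov{e_w}\,d\mu_{n+1},
\]
so (\ref{pair}) again equals $f(w)$. Thus $\Phi(\cdot,w)$ is the
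reproducing kernel at $w$.
\end{proof}

\section{Proof of Proposition \ref{propalg}}

We first describe the polar hypersurfaces that can pass through the
intersection of two of them. Adjoints are taken with respect to
$\la\cdot,\cdot\ra$.

\begin{lem}\label{pencil}
Let $n\ge2$, and let $B\in U(n,1)$ be non-scalar. Let $\Sigma$ be an
irreducible component of
\[
\{(Z,W)\in\PP^n\times\PP^n\ |\ \la Z,W\ra=\la BZ,W\ra=0\},
\]
regarded as an algebraic set in $(Z,\ov W)$.
\begin{enumerate}
\item The two equations have independent differentials at a general
point of $\Sigma$.
\item If $A\in U(n,1)$ and $\la AZ,W\ra$ vanishes on $\Sigma$, then
$A=\alpha I+\beta B$ for some $\alpha,\beta\in\CC$.
\item The points $[\alpha:\beta]\in\PP^1$ with
$\alpha I+\beta B\in U(n,1)$ lie on a circle.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with an observation. Suppose that
$A=\varepsilon I+\la\cdot,u\ra v$ belongs to $U(n,1)$, with $u,v\ne0$.
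The equation $A^*A=I$ reads
\[
(|\varepsilon|^2-1)I+\ov\varepsilon\la\cdot,u\ra v
+\varepsilon\la\cdot,v\ra u+\la v,v\ra\la\cdot,u\ra u=0 .
\]
Since $n+1\ge3$, this forces $|\varepsilon|=1$. It then forces $u$ and $v$
to be proportional, for otherwise the coefficient of $v$ would vanish
identically.

The component $\Sigma$ has codimension two. Over the points $Z$ that are
not eigenvectors of $B$, the given set is a bundle of projective spaces.
Let $\Sigma_0$ be the closure of this bundle. Any other component lies
over an eigenspace of $B$, and by dimension this eigenspace must be a
hyperplane. Assertion (1) holds for $\Sigma_0$, because $Z$ and $BZ$ are
independent at its general point.

\medskip

{\bf Case 1:} No eigenspace of $B$ is a hyperplane. Then
$\Sigma=\Sigma_0$. Under the hypothesis of (2), we have
\[
AZ=\alpha(Z)Z+\beta(Z)BZ
\]
outside a subset of $\CC^{n+1}$ of codimension at least two. The
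coefficients are holomorphic and homogeneous of degree zero. They extend
to $\CC^{n+1}$, and hence they are constant.

\medskip

{\bf Case 2:} Some eigenspace of $B$ is a hyperplane. By the observation,
$B=\varepsilon I+c\la\cdot,v\ra v$ with $c\ne0$ and $v\ne0$.

Suppose that $\Sigma=\Sigma_0$. The hypothesis of (2) gives
$AZ\wedge Z\wedge v=0$ for all $Z$. Differentiating at $Z=v$ shows that
$Av\in\CC v$. The map induced by $A$ on $\CC^{n+1}/\CC v$ has every vector
as an eigenvector, so it is a scalar. Thus
$A=\varepsilon'I+\la\cdot,u\ra v$.

Suppose instead that $\Sigma=\{\la Z,v\ra=\la Z,W\ra=0\}$. At a general
point of $\Sigma$ we have $\la v,W\ra\ne0$. The identity
\[
\la BZ,W\ra-\varepsilon\la Z,W\ra=c\la Z,v\ra\la v,W\ra
\]
then proves (1). The hypothesis of (2) says that every vector of
$v^\perp$ is an eigenvector of $A$. Thus
$A=\varepsilon'I+\la\cdot,v\ra u$.

In both situations the observation gives $u\in\CC v$, which proves (2).

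\medskip

Finally, suppose that $\alpha I+\beta B\in U(n,1)$. Then
$\ov\alpha\beta B+\alpha\ov\beta B^{-1}$ is a scalar matrix. The numbers
$\lambda$ for which $\lambda B+\ov\lambda B^{-1}$ is scalar form a real
subspace of $\CC$. This subspace cannot contain both $1$ and $i$, because
$B$ is not scalar. So $\ov\alpha\beta$ lies on a fixed real line through
the origin, and (3) follows.
\end{proof}

The partial fraction computation at the end of the next proof is related
to the one used by Montgomery and Vaughan \cite{MV74} for Hilbert's
inequality.

\begin{proof}[Proof of Proposition \ref{propalg}]
Suppose that $m\ge2$. The hypersurfaces $Y_j=\{t_j=0\}$ are smooth, and
any two of them meet in codimension two. The meromorphic function
$G=F_{n+1}/F_n$ satisfies
\[
G^n=F_n,\qquad G^{n+1}=F_{n+1}.
\]
In particular, $G$ is holomorphic away from $\bigcup Y_j$.

Consider a point of $Y_j$ that lies on no other $Y_l$. Near it, $t_jG$ is
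holomorphic, and on $Y_j$ it equals the constant
$c_j=\varepsilon_{j,n+1}/\varepsilon_{j,n}\ne0$. Moreover,
$(t_jG)^{n+1}=\varepsilon_{j,n+1}+O(t_j^{n+1})$. Taking the root and using
$n\ge2$, we get
\begin{equation}\label{order}
G=\frac{c_j}{t_j}+O(t_j^2)
\end{equation}
near such a point. It follows that $G-\sum_jc_j/t_j$ is holomorphic
outside a set of codimension two. Hence it is holomorphic near
$(z_0,w_0)$.

Apply Lemma \ref{pencil} to $B=A_2A_1^{-1}$, in the variable $A_1Z$, and
to a component $\Sigma$ of $Y_1\cap Y_2$ through $(z_0,w_0)$. Move to a
nearby general point $p$ of $\Sigma$. At $p$ the differentials $dt_1$ and
$dt_2$ are independent, and $p\in Y_j$ only if $\Sigma\subset Y_j$. After
renumbering, the hypersurfaces through $p$ are $Y_1,\dots,Y_{m'}$, where
$m'\ge2$.

By the lemma, $t_1,\dots,t_{m'}$ are linear combinations of $t_1$ and
$t_2$ with constant coefficients, and they define distinct points of a
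circle in $\PP^1$. So there is a basis $\xi,\tau$ of the span of $t_1$ and
$t_2$ in which $t_j$ is a nonzero multiple of $\xi-x_j\tau$, with distinct
{\it real} numbers $x_j$. We complete $\xi,\tau$ to a coordinate system at
$p$. Then
\[
G=\sum_{j=1}^{m'}\frac{b_j}{\xi-x_j\tau}+g,\qquad b_j\ne0,
\]
where $g$ is holomorphic near $p$.

By (\ref{order}), the function $G-b_j/(\xi-x_j\tau)$ and its derivative in
$\xi$ vanish when $\xi=x_j\tau$ and $\tau\ne0$. Multiply these two
equations by $\tau$ and $\tau^2$ respectively, and let $\tau\to0$. We
obtain
\begin{equation}\label{sums}
\sum_{l\ne j}\frac{b_l}{x_j-x_l}=0,\qquad
\sum_{l\ne j}\frac{b_l}{(x_j-x_l)^2}=0,\qquad 1\le j\le m'.
\end{equation}

Now put
\[
R(x)=\sum_l\frac{b_l}{x-x_l},\qquad R^*(x)=\sum_l\frac{\ov{b_l}}{x-x_l}.
\]
By (\ref{sums}), $R(x)=b_j/(x-x_j)+O((x-x_j)^2)$ near $x_j$. Since the
$x_l$ are real, $R^*$ has the conjugate expansion. Therefore
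\begin{equation}\label{product}
R(x)R^*(x)=\frac{|b_j|^2}{(x-x_j)^2}+O(x-x_j)\qquad\text{near }x_j .
\end{equation}
The rational function $RR^*$ vanishes at infinity, so it is the sum of its
principal parts:
\[
R(x)R^*(x)=\sum_l\frac{|b_l|^2}{(x-x_l)^2}.
\]
Comparing the constant term at $x_1$ with (\ref{product}), we find
\[
\sum_{l\ne1}\frac{|b_l|^2}{(x_1-x_l)^2}=0 .
\]
This sum is not empty and its terms are positive, which is a
contradiction. Hence $m\le1$.
\end{proof}

All four propositions are now established, and with them Theorem
\ref{mainthm}.

\end{document}
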